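\documentclass[12pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\Odi}[1]{\mathcal{O}\!\left(#1\right)}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title[Goldbach representations on average]{A short proof of the formula for the average number of Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Goldbach representations of an integer $n$ are usually counted by
\[
R(n)=\sum_{h_1+h_2=n}\Lambda(h_1)\Lambda(h_2),
\]
where $\Lambda$ denotes the von Mangoldt function. In this note we give a short proof of the following result on the mean value of $R(n)$.

\begin{Theorem}[Languasco and Zaccagnini \cite{LZ12}]
\label{main}
If the Riemann Hypothesis (RH) is true, then for every $N\ge2$
\[
\sum_{n\le N}R(n)
=\frac{N^2}{2}-2\sum_{\rho}\frac{N^{\rho+1}}{\rho(\rho+1)}+\Odi{N\log^3N}.
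\]
Here $\rho=1/2+i\gamma$ ranges over the non-trivial zeros of $\zeta(s)$, counted with multiplicity.
\end{Theorem}

The formula goes back to Fujii \cite{Fujii}, whose error term $\Odi{(N\log N)^{4/3}}$ was later obtained also by Granville \cite{Granville}. Bhowmik and Schlage-Puchta \cite{BSP} reduced it to $\Odi{N\log^5N}$, and showed that it is $\Omega(N\log\log N)$. After \cite{LZ12}, further proofs of Theorem \ref{main} were given by Goldston and Yang \cite{GY} and by Goldston and Suriajaya \cite{GS}.

These three proofs of Theorem \ref{main} all use the circle method with a dyadic dissection, and they need a local $L^2$-estimate for an exponential sum over primes. In \cite{LZ12} this estimate is taken from Languasco and Perelli \cite{LP}. In \cite{GY,GS} it is deduced, through Gallagher's lemma, from Cram\'er's mean-square bound and from the theorem of Saffari and Vaughan \cite{SV} on primes in short intervals.

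Our proof needs none of these tools. We insert the classical truncated explicit formula for $\psi(x)=\sum_{m\le x}\Lambda(m)$ in both variables, and we estimate directly the resulting finite sum
\[
B(x,T)=\sum_{|\gamma_1|\le T}\sum_{|\gamma_2|\le T}
\frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+1)}\,x^{\rho_1+\rho_2}.
\]

\begin{Theorem}
\label{double}
If RH is true, then $B(x,T)\ll x\log^3T$ uniformly for $x>0$ and $T\ge2$.
\end{Theorem}

The idea is that, by Euler's beta integral, $B$ is an exact convolution square:
\[
B(x,T)=\int_0^xW(t)W(x-t)\,\dx t,
\qquad\text{where}\qquad
W(t)=\sum_{|\gamma|\le T}\frac{\Gamma(\rho)}{\Gamma(\rho+1/2)}\,t^{i\gamma}.
\]
The coefficients of $W$ have size $|\rho|^{-1/2}$, so one application of the Cauchy--Schwarz inequality and the usual bound for the number of zeros in a unit interval are enough.

We have not found this use of $W$ in the literature; the other ingredients are known. Applying the explicit formula twice is the approach of Fujii and Granville. Series like $B$, with $\Gamma(\rho_1+\rho_2+k+1)$ in the denominator, occur in the formulae for Ces\`aro means of order $k$ due to Languasco and Zaccagnini \cite{LZ15} and to Br\"udern, Kaczorowski and Perelli \cite{BKP}. They converge absolutely for $k>1/2$, whereas our case is $k=0$. Identity \eqref{cesaro} below can be found in Cantarini, Gambini and Zaccagnini \cite{CGZ}. The factorisation of $B$ is an instance of the classical rule that two Riemann--Liouville integrations of order $1/2$ make one ordinary integration. The mean square of $W$ is estimated by Cram\'er's method (see Theorem 13.5 of \cite{MV}), with a standard smoothing in the spirit of \cite{SV}.

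Pintz \cite{Pintz} has recently treated Goldbach numbers in short intervals without the circle method, starting from the Saffari--Vaughan bound. His paper also refers to a recent proof of RH. We make no use of that work and keep RH as a hypothesis, as in \cite{LZ12}.

\section{Setting of the method}

From now on RH is assumed, and all implied constants are absolute. We write
\[
(f*g)(x)=\int_0^xf(t)g(x-t)\,\dx t ;
\]
this operation is bilinear and commutative. On powers it is given by the beta integral
\begin{equation}
\label{beta}
\int_0^xt^{s-1}(x-t)^{w-1}\,\dx t=\frac{\Gamma(s)\Gamma(w)}{\Gamma(s+w)}\,x^{s+w-1}
\qquad(x>0,\ \Re s>0,\ \Re w>0).
\end{equation}

Besides Chebyshev's bound $\psi(x)\ll x$, we quote two textbook facts of prime number theory. The first (see \S15 of Davenport \cite{Davenport}) is that, for real $u$,
\begin{equation}
\label{local}
\sum_\rho\frac1{1+(u-\gamma)^2}\ll\log(|u|+2).
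\end{equation}
In particular $[u,u+1]$ contains $\Odi{\log(|u|+2)}$ ordinates, and so for $T\ge2$
\begin{equation}
\label{zero-sums}
\sum_{|\gamma|\le T}\frac1{|\rho|}\ll\log^2T,
\qquad
\sum_{|\gamma|>T}\frac1{|\rho|^2}\ll\frac{\log T}{T}.
\end{equation}
The second is the truncated explicit formula (see \S17 of \cite{Davenport} or Theorem 12.5 of \cite{MV}). Put
\[
L(x)=x-\log2\pi,
\qquad
Z(x)=\sum_{|\gamma|\le T}\frac{x^\rho}{\rho},
\qquad
P=L-Z,
\]
and let $\Vert x\Vert$ be the distance from $x$ to the nearest integer. For $T\ge2$ and non-integral $x\ge2$ the formula gives
\begin{equation}
\label{explicit}
\psi(x)-P(x)\ll\frac1{x^2}+\frac xT\log^2(xT)+(\log x)\min\Bigl(1,\frac{x}{T\Vert x\Vert}\Bigr).
\end{equation}
We use \eqref{explicit} in integrated form; a similar computation appears in Lemma 6 of \cite{LZ12}.

\begin{Lemma}
\label{approx}
Let $N\ge2$ and $T=N^2$. Then $\psi$, $L$ and $Z$ are $\Odi{N}$ on $[0,N+1]$, and
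\[
\int_0^{N+1}|\psi(x)-P(x)|\,\dx x\ll\log^2N.
\]
\end{Lemma}

\begin{proof}
By \eqref{zero-sums} we have $Z(x)\ll x^{1/2}\log^2N$. Together with Chebyshev's bound, this proves the first assertion and shows that $[0,2]$ contributes $\Odi{\log^2N}$ to the integral. On $[2,N+1]$ we have $x/T\le2/N$. By \eqref{explicit} and the periodicity of $\Vert x\Vert$, this range contributes
\[
\ll1+\log^2N+N\log N\int_0^{1/2}\min\Bigl(1,\frac1{Nu}\Bigr)\dx u\ll\log^2N.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Here we take Theorem \ref{double} for granted; it is proved in the next section. Let $T=N^2$ and $M=\lfloor N\rfloor$. A pair $(h_1,h_2)$ is counted in $\psi(t)\psi(x-t)$ exactly when $h_1\le t\le x-h_2$. Hence
\begin{equation}
\label{cesaro}
(\psi*\psi)(x)=\sum_{n\le x}R(n)(x-n).
\end{equation}
By Lemma \ref{approx}, throughout $[0,N+1]$ we have
\[
\psi*\psi-P*P=(\psi-P)*(\psi+P)\ll N\log^2N,
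\]
and therefore
\begin{equation}
\label{difference}
\sum_{n\le N}R(n)=(\psi*\psi)(M+1)-(\psi*\psi)(M)
=\int_M^{M+1}(P*P)'(x)\,\dx x+\Odi{N\log^2N}.
\end{equation}

Now write $P*P=L*F+Z*Z$, where $F=L-2Z$, and let $M\le x\le M+1$. The function $F$ is continuous and $\Odi{N}$ on $[0,N+1]$, and $|x-N|\le1$. Thus
\[
(L*F)'(x)=\int_0^xF(t)\,\dx t-F(x)\log2\pi=\int_0^NF(t)\,\dx t+\Odi{N}.
\]
Next, by \eqref{beta} with $s=\rho_1+1$ and $w=\rho_2+1$, and by Theorem \ref{double},
\[
(Z*Z)'(x)=\frac{\dx}{\dx x}\sum_{|\gamma_1|,|\gamma_2|\le T}
\frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+2)}\,x^{\rho_1+\rho_2+1}
=B(x,T)\ll N\log^3N.
\]
So \eqref{difference} becomes
\begin{equation}
\label{final}
\sum_{n\le N}R(n)=\int_0^NF(t)\,\dx t+\Odi{N\log^3N}
=\frac{N^2}2-2\sum_{|\gamma|\le T}\frac{N^{\rho+1}}{\rho(\rho+1)}+\Odi{N\log^3N}.
\end{equation}
By \eqref{zero-sums}, extending the last sum to all the zeros changes it by $\ll N^{3/2}T^{-1}\log T\ll1$. This proves Theorem \ref{main}. \qed

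\section{Proof of Theorem \ref{double}}

Put $a_\rho=\Gamma(\rho)/\Gamma(\rho+1/2)$, so that $W(t)=\sum_{|\gamma|\le T}a_\rho t^{i\gamma}$ for $t>0$. Stirling's formula gives $|a_\rho|^2\ll1/|\rho|$.

\medskip
\paragraph{\textbf{Factorisation of $B(x,T)$}}
By \eqref{beta} with $s=\rho_1+1/2$ and $w=\rho_2+1/2$ we have
\[
a_{\rho_1}a_{\rho_2}\int_0^xt^{i\gamma_1}(x-t)^{i\gamma_2}\,\dx t
=\frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+1)}\,x^{\rho_1+\rho_2}.
\]
Summing over $|\gamma_1|,|\gamma_2|\le T$ and applying the Cauchy--Schwarz inequality, we find
\begin{equation}
\label{factor}
|B(x,T)|=|(W*W)(x)|\le\int_0^x|W(t)|^2\,\dx t.
\end{equation}

\medskip
\paragraph{\textbf{Estimation of the mean square}}
Let $Y=ex$. The weight $\log(Y/t)$ is non-negative on $(0,Y]$ and at least $1$ on $(0,x]$. For real $u$, the substitution $t=Ye^{-v}$ gives
\[
\int_0^Yt^{iu}\log\frac Yt\,\dx t=\frac{Y^{1+iu}}{(1+iu)^2}.
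\]
We insert this weight, expand the square and use $2|a_{\rho_1}a_{\rho_2}|\le|a_{\rho_1}|^2+|a_{\rho_2}|^2$. By \eqref{local} and \eqref{zero-sums},
\begin{align*}
\int_0^x|W(t)|^2\,\dx t
&\le\int_0^Y|W(t)|^2\log\frac Yt\,\dx t
\le Y\sum_{|\gamma_1|,|\gamma_2|\le T}\frac{|a_{\rho_1}a_{\rho_2}|}{1+(\gamma_1-\gamma_2)^2}\\
&\le Y\sum_{|\gamma_1|\le T}|a_{\rho_1}|^2\sum_{\rho_2}\frac1{1+(\gamma_1-\gamma_2)^2}
\ll x\log T\sum_{|\gamma|\le T}\frac1{|\rho|}
\ll x\log^3T.
\end{align*}
In view of \eqref{factor}, this proves Theorem \ref{double}. \qed

\medskip
\paragraph{Remark}
The weighted estimate in Theorem 2 of \cite{LZ12} also follows. Since $F=2P-L$, Lemma \ref{approx} gives
\[
\int_0^NF(t)\,\dx t=\int_0^N(2\psi(t)-t)\,\dx t+\Odi{N}=\sum_{n\le N}(2\psi(n)-n)+\Odi{N}.
\]
Hence \eqref{final}, with $y$ in place of $N$, shows that $\sum_{n\le y}[R(n)-(2\psi(n)-n)]\ll y\log^3y$ for all $y\ge2$. The weight $e^{-n/N}$ is decreasing and lies in $(0,1)$, so partial summation yields
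\[
\max_{2\le y\le N}\Bigl|\sum_{n\le y}\bigl[R(n)-(2\psi(n)-n)\bigr]e^{-n/N}\Bigr|\ll N\log^3N.
\]

\end{document}
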